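# The Minimum Outage Probability of General Ad Hoc Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The outage probability of a wireless network depends on how its transmitters are arranged. For Rayleigh fading and path loss exponent $\alpha$, Giacomelli, Ganti and Haenggi showed, under a condition on the MAC scheme, that it decays with exponent at most $\alpha/2$ as the transmitter density goes to zero. This paper determines the exact infimum of the outage probability over all stationary transmitter processes, for path loss $\|x\|^{-\alpha}$ with any $\alpha>2$, any SIR threshold, and any density. The triangular lattice is optimal up to an explicit critical density, beyond which the optimal density of successful transmissions is constant. As a consequence, we obtain the smallest possible spatial contention and show that it is attained on every node process. For $\alpha<28$, the proof uses the recently constructed sharp Fourier minorants of planar Gaussians.

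## I. Introduction

In a large wireless network, the reliability of a link is governed by the positions of the concurrent transmitters, which result from the node distribution and the MAC scheme. We ask how small the outage probability can be at a given density of transmitters.

A closed-form outage expression is available for the Poisson point process (PPP) with ALOHA [3]. Giacomelli, Ganti and Haenggi [1] treated general motion-invariant networks by letting the fraction $\eta$ of transmitting nodes go to zero. When the success probability $\mathsf P_\eta$ tends to one, their two parameters are as follows.

**Definition 1 (Interference scaling exponent and spatial contention).**
$$\kappa=\lim_{\eta\to0}\frac{\log(1-\mathsf P_\eta)}{\log\eta},\qquad \gamma=\lim_{\eta\to0}\frac{1-\mathsf P_\eta}{\eta^\kappa}.$$

The main theorem of [1] gives $\kappa\ge1$ under a second-moment condition (C.1), and $\kappa\le\alpha/2$ under a condition (C.2) on Ripley's K-function. Ganti, Andrews and Haenggi [2] extended these bounds to other fading laws. Neither work identifies the least possible $\gamma$, or the least outage at positive density. Lattices of transmitters were analyzed in [4], shown to be locally optimal for a different capacity metric in [5], and compared with one another in [6].

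The closest mathematical result is the universal optimality of the triangular lattice, conjectured by Cohn and Kumar [7] and proved in a recent preprint of OpenAI [8]. It says that this lattice minimizes the mean energy for every completely monotone function of squared distance, and in particular the mean interference. Two obstacles separate it from the outage problem.

1. The success probability is the mean of $e^{-U}$, where $U$ is the energy seen by one point. Jensen's inequality goes the wrong way, since fluctuations of $U$ help. In fact, the lattice is not optimal at high density. (Nonlinear energies of this kind were compared among lattices in [10].)
2. The relevant potential, $\log(1+\theta\|x\|^{-\alpha})$, is not completely monotone in $\|x\|^2$ when $\alpha>4$.

We overcome the first obstacle with a weighted energy inequality, and the second by splitting off a steep potential that can be handled geometrically. The upper bound of [1] is thereby replaced by an exact formula that needs neither (C.2) nor a limit.

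Section II describes the model. Section III gives the exact optimum and the optimal spatial contention. Section IV contains examples and extensions, and Section V concludes. Two lemmas are proved in the Appendix.

## II. System Model

We use the model of [1]. The nodes form a motion-invariant point process $\Phi$ of density $\lambda$ on $\mathbb R^2$. The MAC scheme selects a motion-invariant transmitter set $\Phi_\eta\subset\Phi$ of density $\lambda_{\rm t}=\eta\lambda$. All point processes are simple.

The typical receiver is placed at a typical point of the transmitter set, and its desired signal has unit mean power. All links have independent Rayleigh fading, and a transmission succeeds if the SIR exceeds $\theta>0$. For a stationary transmitter process $\Psi$ and path loss $\ell$, the success probability is
$$\mathsf P(\Psi)=\mathbb E^{!o}\prod_{x\in\Psi}\frac1{1+\theta\ell(x)},\tag{1}$$
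where $\mathbb E^{!o}$ is the reduced Palm expectation. We write $\mathsf P_\eta=\mathsf P(\Phi_\eta)$. Unless stated otherwise, $\ell(x)=\|x\|^{-\alpha}$ with $\alpha>2$.

Let $\Lambda$ be the triangular lattice with minimum distance $1$, and $\Lambda_\mu$ its dilate of density $\mu$. Sums and products over lattices omit the origin. We will use the classical value $\sum_{v\in\Lambda}\|v\|^{-4}=7.711\ldots<8$. Put
$$\mathsf P_\triangle(\mu)=\prod_{v\in\Lambda_\mu}\frac1{1+\theta\|v\|^{-\alpha}},\qquad b(\mu)=\frac\alpha2\sum_{v\in\Lambda_\mu}\frac{\theta}{\theta+\|v\|^\alpha}.$$
The function $b$ increases continuously from $0$ to $\infty$. Define the *critical density* $\lambda_*$ by $b(\lambda_*)=1$. Since $b=-\mu\,(\log\mathsf P_\triangle)'$, this density maximizes $\mu\mathsf P_\triangle(\mu)$.

## III. Minimum Outage Probability at Every Density

### A. General result

**Theorem 1 (Optimal success probability).** *Let $\alpha>2$, $\theta>0$ and $\lambda_{\rm t}>0$. The supremum of $\mathsf P(\Psi)$ over all stationary point processes of density $\lambda_{\rm t}$ is*
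$$\sup_\Psi\mathsf P(\Psi)=\begin{cases}\mathsf P_\triangle(\lambda_{\rm t}),&\lambda_{\rm t}\le\lambda_*,\\[2pt] \dfrac{\lambda_*}{\lambda_{\rm t}}\,\mathsf P_\triangle(\lambda_*),&\lambda_{\rm t}>\lambda_*.\end{cases}$$
*The supremum over motion-invariant processes is the same. A randomly translated and rotated triangular lattice attains it if and only if $\lambda_{\rm t}\le\lambda_*$.*

No ergodicity, minimum distance or second-moment condition is assumed. For $\alpha<28$, the proof uses the following result, stated here after rescaling.

**Theorem A** ([8, Lemma 6.2 and (6.5)]; restated in [9, Sec. 4]). *For every $t>0$ there is a real radial Schwartz function $f$ on $\mathbb R^2$ with $f(x)\le e^{-t\|x\|^2}$, $\hat f\ge0$, and*
$$\tfrac2{\sqrt3}\hat f(0)-f(0)=\sum_{v\in\Lambda}e^{-t\|v\|^2},$$
*where $\hat f(\xi)=\int f(x)e^{-2\pi i x\cdot\xi}\,dx$.*

The preprint [8] is computer-assisted, and a Lean formalization of this statement is reported with it. We use it as a cited result. For $\alpha\ge28$ it is not needed.

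### B. A weighted energy inequality

A *potential* is a $C^1$ function $\phi$ on $(0,\infty)$ with $|\phi(s)|+s|\phi'(s)|=O(s^{-c})$ at infinity, for some $c>1$. Let $X\subset\mathbb R^2$ be a periodic point set with periodic weights $w_x\ge0$. Write $\langle\cdot\rangle$ for the average over its points, and $A$ for its area per point divided by $\sqrt3/2$. Define
$$U_x^\phi=\sum_{y\in X\setminus\{x\}}\phi(\|x-y\|^2),\quad U_\Lambda^\phi=\sum_{v\in\Lambda}\phi(\|v\|^2),\quad b^\phi=-\sum_{v\in\Lambda}\|v\|^2\phi'(\|v\|^2),$$
$$Q(\phi)=\big\langle w^2(U^\phi-U^\phi_\Lambda)\big\rangle+b^\phi\big(\langle(w-1)^2\rangle+A-1\big).\tag{2}$$
The functional $Q$ is linear in $\phi$. We show that it is nonnegative on two classes of potentials.

The first lemma is the linear programming argument of [7] with weights inserted. The weights play the role they have in the Motzkin–Straus and Caro–Wei bounds of graph theory.

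**Lemma 1 (Gaussian mixtures).** *If a potential has the form $\phi(s)=\int_{(0,\infty)}e^{-ts}\,m(dt)$ with $m\ge0$, then $Q(\phi)\ge0$.*

*Proof.* By Tonelli's theorem it suffices to take $\phi(s)=e^{-ts}$. Let $f$ be as in Theorem A and $c=2\hat f(0)/\sqrt3$. By symmetry, the inequality $w_x^2+w_y^2\ge2w_xw_y$, and Poisson summation with all nonzero frequencies discarded,
$$\langle w^2U^\phi\rangle\ge\Big\langle\sum_{y\ne x}w_xw_yf(x-y)\Big\rangle\ge \frac{c\langle w\rangle^2}{A}-f(0)\langle w^2\rangle.$$
For $X=\sqrt\sigma\Lambda$ and $w=1$, this reads $\sum_v\phi(\sigma\|v\|^2)\ge c/\sigma-f(0)$, with equality at $\sigma=1$. Differentiating there gives $c=b^\phi$, and hence $f(0)=b^\phi-U_\Lambda^\phi$. Substitution in (2) yields $Q(\phi)\ge b^\phi(\langle w\rangle-A)^2/A$. ∎

**Definition 2 (Steep potential).** Let $1/4\le s_0\le1$. A potential $r$ is *steep from $s_0$* if $r'<0$ and $W(s)=r'(s)/r'(1)$ satisfies:

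- **(S.1)** $W$ is non-increasing on $[1,\infty)$, $W(s)\le e^{-7.8(s-1)}$ on $[1,3]$, and $W(s)\le s^{-14}$ on $[3,\infty)$.
- **(S.2)** $s^2W(s)\ge\min\{4/s-3,\,2\}$ on $[s_0,1]$.

**Lemma 2 (Steep potentials).** *If $r$ is steep from $s_0$, all squared distances in $X$ are at least $s_0$, and $3/4\le w_x\le6/5$ for all $x$, then $Q(r)\ge0$.*

*Proof.* See Appendix A.

**Lemma 3 (Decomposition).** *Let $\beta>2$ and $0<\epsilon\le1/(6\beta-1)$. Then $\log(1+\epsilon s^{-\beta})=g(s)+r(s)$, where $g$ is as in Lemma 1 and $r$ is steep from $s_0=\max\{1/4,\epsilon^{1/\beta}\}$. For $\beta\ge14$ one may take $g=0$.*

*Proof.* See Appendix B.

### C. Proof of Theorem 1

Let $\mu=\min\{\lambda_{\rm t},\lambda_*\}$ and $\beta=\alpha/2$. Choose the unit of length so that $\Lambda_\mu=\Lambda$. Then $\theta\ell(x)$ becomes $z(\|x\|^2)$, where $z(s)=\epsilon s^{-\beta}$ for some $\epsilon>0$. Put $u=\log(1+z)$ and omit the superscript $u$. Thus $b=b(\mu)\le1$, and the six shortest vectors of $\Lambda$ give $\epsilon\le1/(6\beta-1)$. Set
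$$p_0=e^{-U_\Lambda}=\mathsf P_\triangle(\mu),\qquad B=(1-b)p_0\ge0.$$

For a finite set $X$, let $z_{xy}=z(\|x-y\|^2)$ and $p_x=e^{-U_x}=\prod_{y\ne x}(1+z_{xy})^{-1}$. We claim that, uniformly over finite $X\subset[0,L]^2$,
$$J(X):=\sum_{x\in X}(p_x-B)\le bp_0\mu L^2+o(L^2),\qquad L\to\infty.\tag{3}$$

*Step 1: Pruning.* Replace $X$ by a subset that maximizes $J$. We may assume it is nonempty. Deleting $x$ multiplies each remaining $p_y$ by $1+z_{xy}$, so maximality gives $p_x-B\ge\sum_{y\ne x}p_yz_{xy}$. Therefore
$$S_x:=\sum_{y\ne x:\;p_y\ge p_x}z_{xy}\le1-B/p_x\le1.$$
Every pair $x,y$ occurs in $S_x$ or in $S_y$. Hence all $z_{xy}\le1$, the points are separated independently of $L$, and $|X|=O(L^2)$.

For $\beta>2$ we need more. Here $\epsilon\le1/11$, so
$$U_\Lambda\le\sum_v z(\|v\|^2)\le(1+\epsilon)b/\beta\le6b/11.$$
If $p_x\le p_0$, then $S_x\le1-B/p_0=b$. If $p_x>p_0$, then $S_x\le1/p_x-1\le e^{6b/11}-1\le b$. So $S_x\le b$ for all $x$, which has two consequences.

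- The point with the largest $U_x$ has $U_x\le S_x$. Thus $0\le U_x\le b$ for all $x$.
- Every pair has $z_{xy}\le b\le8\beta\epsilon$, so its squared distance is at least $(8\beta)^{-1/\beta}\ge1/4$. Together with $z_{xy}\le1$, this shows that all squared distances are at least the $s_0$ of Lemma 3.

*Step 2: Weights.* Let $Z_x=(U_x-U_\Lambda)/b$. We choose uniformly bounded weights with
$$e^{-Z_x}\le2w_x-w_x^2(1+Z_x).\tag{4}$$
For $\beta\le2$ take $w_x=e^{-Z_x}$. Then (4) follows from $1+Z\le e^Z$.

For $\beta>2$ we have $Z_x\in[-6/11,1]$, and we let $w_x$ be the point of $[3/4,6/5]$ nearest to $e^{-Z_x}$. On each of the two intervals where $w$ is constant, the right side of (4) is affine in $Z$ and the left side is convex. It therefore suffices to check the outer endpoints, where $e^{-1}<3/8$ and $e^{6/11}<96/55$.

*Step 3: Comparison.* Repeat $X$ and its weights with period $L+\sqrt L$ in both directions. By the separation, each $U_x$ changes by $o(1)$, uniformly.

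The periodic set satisfies $Q(u)\ge0$. For $\beta>2$ this follows from Lemmas 1–3. For $\beta\le2$,
$$u(s)=\int_0^\infty\frac{2(1-\cos(\sqrt\epsilon\,t))}{t}\,e^{-ts^{\beta/2}}\,dt.$$
Each $e^{-ts^{\beta/2}}$ is completely monotone in $s$, so Lemma 1 applies by Bernstein's theorem [13].

Multiplying $Q(u)\ge0$ by $|X|/b$ and using (4) gives
$$\sum_xe^{-Z_x}\le|X|A+o(L^2)=\mu L^2+o(L^2).$$
Since $b\le1$, convexity gives $p_x-B=p_0(e^{-bZ_x}-1+b)\le bp_0e^{-Z_x}$. This proves (3).

*Step 4: Upper bound.* Removing the interferers outside $[0,L]^2$ can only increase success probabilities. By the definition of the Palm measure,
$$\lambda_{\rm t}L^2(\mathsf P(\Psi)-B)\le\mathbb E\,J(\Psi\cap[0,L]^2).$$
Hence $\lambda_{\rm t}(\mathsf P(\Psi)-B)\le bp_0\mu$. If $\lambda_{\rm t}=\mu$, this says $\mathsf P(\Psi)\le p_0$. Otherwise $b=1$ and $B=0$, and it says $\lambda_{\rm t}\mathsf P(\Psi)\le\lambda_*p_0$.

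*Step 5: Sharpness.* For $\lambda_{\rm t}\le\lambda_*$ the randomized lattice gives equality. For $\lambda_{\rm t}>\lambda_*$ it does not, because $\mu\mathsf P_\triangle(\mu)$ is strictly decreasing there.

In the latter case, take a randomized copy of $\Lambda_{\lambda_*}$ and an independent randomized lattice of density $(\lambda_{\rm t}-\lambda_*)/n$. Replace each site of the second lattice by $n$ independent uniform points within unit distance of it. These clusters have spacing of order $\sqrt n$, so their interference at a typical point of the first lattice is $O(n^{1-\alpha/2})$ in probability. The union $\Psi_n$ therefore has $\liminf\lambda_{\rm t}\mathsf P(\Psi_n)\ge\lambda_*\mathsf P_\triangle(\lambda_*)$. ∎

**Corollary 1 (Transmission capacity).** *Let $0<\varepsilon\le1-e^{-2/\alpha}$. The largest density of a stationary transmitter process with outage at most $\varepsilon$ is the solution $\mu$ of $\mathsf P_\triangle(\mu)=1-\varepsilon$.*

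*Proof.* From $\log(1+z)\ge z/(1+z)$ we get $\mathsf P_\triangle(\lambda_*)\le e^{-2/\alpha}$, so $\mu\le\lambda_*$. The supremum in Theorem 1 is strictly decreasing in the density. ∎

### D. Achieving the optimal spatial contention

A MAC scheme must choose its transmitters from the given nodes. In the high-reliability regime this restriction costs nothing to leading order. Let
$$\zeta_\triangle(\alpha)=\sum_{v\in\Lambda_1}\|v\|^{-\alpha},\qquad \gamma_*=\theta\lambda^{\alpha/2}\zeta_\triangle(\alpha).$$

**Theorem 2 (Optimal spatial contention).** *Let $\ell$ be any positive non-increasing function of $\|x\|$ with $\ell(x)\sim\|x\|^{-\alpha}$ at infinity. Every MAC scheme satisfies*
$$\liminf_{\eta\to0}\frac{1-\mathsf P_\eta}{\eta^{\alpha/2}}\ge\gamma_*.$$
*On every almost surely nonempty node process $\Phi$, some MAC scheme has $1-\mathsf P_\eta\sim\gamma_*\eta^{\alpha/2}$.*

This covers all three path loss models of [1].

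*Proof.* Consider a sequence $\eta\to0$ along which $\mathsf P_\eta\to1$; other sequences cannot violate the bound. Fix $\theta'<\theta$ and $R$ with $\theta\ell(x)\ge\theta'\|x\|^{-\alpha}$ for $\|x\|\ge R$. Delete every transmitter that has another within distance $R$, and let $q$ be the fraction deleted. Then $1-\mathsf P_\eta\ge q\,\theta\ell(R)/(1+\theta\ell(R))$, so $q\to0$.

Apply Theorem 1 with threshold $\theta'$ to the remaining process. For small $\eta$,
$$1-\mathsf P_\eta\ge(1-q)\big[1-\mathsf P_\triangle((1-q)\lambda_{\rm t})\big]\sim\theta'\zeta_\triangle(\alpha)\lambda_{\rm t}^{\alpha/2}.$$
Letting $\theta'\to\theta$ proves the bound.

For the second claim, take a randomized triangular lattice $\Lambda_\mu$ of spacing $d>4$, independent of $\Phi$. Each site activates one uniformly chosen node within distance $\sqrt d$, if there is one. The transmitter density is $\mu$ times the probability that $\Phi$ meets a disk of radius $\sqrt d$. It is continuous in $\mu$ and asymptotic to $\mu$, so every small $\eta$ is obtained. Distances between transmitters are at least $1-2/\sqrt d$ times those between their sites. Hence
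$$1-\mathsf P_\eta\le\theta\sum_{v\in\Lambda_\mu}\ell\big((1-2/\sqrt d)v\big)\sim\gamma_*\eta^{\alpha/2}.\qquad∎$$

## IV. Examples and Extensions

### A. The case $\alpha=4$

The following schemes all have $\kappa=2$.

| Scheme | $\gamma/(\theta\lambda^2)$ |
|---|---|
| Matérn CSMA on a PPP [1] | $\approx10.8$ |
| TDMA on the square lattice [1] | $\approx6.03$ |
| Optimum (Theorem 2) | $\approx5.78$ |

Numerically, $\lambda_*\approx0.302/\sqrt\theta$ and $\mathsf P_\triangle(\lambda_*)\approx0.599$. The largest density of successful transmissions in any stationary network is thus about $0.181/\sqrt\theta$. This is about $2.42$ times the optimum $2/(e\pi^2\sqrt\theta)$ for Poisson transmitters.

### B. Extensions

*1) Bounded path loss.* If $\theta>1$, the formula of Theorem 1 also holds for $\ell(x)=\min\{1,\|x\|^{-\alpha}\}$. Step 1 gives $\theta\ell\le1$ on all remaining pairs, so the two path loss laws agree there. They also agree on $\Lambda_\mu$ for $\mu\le\lambda_*$, since $\epsilon<1$.

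*2) Fading of the interferers.* Suppose the desired link is Rayleigh and the interfering links have any iid fading $h$ of unit mean. Then (1) holds with $\ell$ replaced by $\tilde\ell$, where $1+\theta\tilde\ell=1/\mathbb Ee^{-\theta h\ell}$. Since $\tilde\ell\sim\ell$, Theorem 2 applies unchanged.

*3) Displaced receivers.* If each receiver lies within a fixed distance $R$ of its transmitter, each interferer distance changes by at most $R$. The proof of Theorem 2 then gives the same $\gamma_*$.

## V. Conclusions

The bound $\kappa\le\alpha/2$ is the low-density form of an exact statement: up to the throughput-maximizing density, no stationary set of transmitters has lower outage than the triangular lattice. Beyond that density, the optimum is approached by concentrating the excess transmitters in rare clusters.

In particular, for the singular path loss law, every MAC scheme satisfies
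$$\mathsf P_\eta\le\mathsf P_\triangle(\eta\lambda)\le\frac1{1+\gamma_*\eta^{\alpha/2}},\qquad \eta\lambda\le\lambda_*.$$
This has the form of the upper bound conjectured in [1], with universal parameters in place of those of the particular scheme.

We have not classified the optimal processes. Nor have we determined the optimum at positive density for displaced receivers or for a non-Rayleigh desired link.

## Appendix

### A. Proof of Lemma 2

Nearest neighbors are treated with Voronoi cells and Euler's formula, following Fejes Tóth [11]. Longer bonds are then controlled by the distortion of the nearest-neighbor bonds, a strategy due to Theil [12].

Normalize $r'(1)=-1$. By (S.1), $r$ is convex on $[1,\infty)$, $r_1:=r(1)\le0.13$, and $r(k)\le k^{-13}/13$ for $k\ge3$. Also $r\ge0$. Write $\omega=w-1$.

**Part 1 (Voronoi cells).** Fix a periodic Delaunay triangulation of $X$. A *dart* is a directed edge, and it carries the weight of its starting point. A bar denotes the average over darts. By Euler's formula there are on average six darts per point.

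For a dart, let $s=1+\delta$ be its squared length. Let $\pi a/3$ be the angle that the dual Voronoi side subtends at the starting point, and put $\tau=a-1$. Here $0\le a<3$. The values of $a$ at each point sum to $6$, so $\bar\tau=0$. Let $\hat\delta$ be $\delta$ clipped to $[-1/8,1/8]$, and put $D=\overline{\hat\delta^2}$.

Define
$$F(a)=\sqrt3\tan\frac{\pi a}6,\qquad K=F'(1)=\frac{2\pi}{3\sqrt3},\qquad H=F(a)-1-K\tau.$$
Since $F''$ is increasing, so is $H/\tau^2$. Its value is $K-1$ at $\tau=-1$, and $K^2/4\in(0.365,0.366)$ at $\tau=0$. Thus
$$H\ge0.209\tau^2\ \text{ always},\qquad H\ge K^2\tau^2/4\ \text{ for }\tau\ge0.\tag{5}$$

The Voronoi side lies on a line at distance $\sqrt s/2$ from the starting point. The triangle they span therefore has area at least $(s/4)\tan(\pi a/6)$. Summing gives $A\ge\overline{sF(a)}$, that is,
$$A-1\ge\bar G,\qquad G:=sF(a)-1-K\tau=\delta+K\delta\tau+sH=\delta F(a)+H.\tag{6}$$
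The function $G$ is non-decreasing in $s$. Completing the square gives, for $0\le c<0.209$,
$$G-cs\tau^2\ge\delta-\frac{0.366}{0.209-c}\,\frac{\delta^2}s.\tag{7}$$
When $\tau\ge0$, the constant $0.209$ may be replaced by $0.365$.

If $\delta\ge-1/8$, monotonicity and (7) give $G\ge\hat\delta-3\hat\delta^2$. If $\delta<-1/8$, then $G\ge-1-2K>-3.5=\hat\delta-216\hat\delta^2$. Hence
$$A-1\ge\overline{\hat\delta}-216D.\tag{8}$$

Write $Q(r)=Q_1+Q_2$. Here $Q_1$ retains only the Delaunay neighbors in $U_x^r$, and only the six unit vectors in $U_\Lambda^r$ and $b^r$. Let $\rho=r(s)-r_1$. By (6) and $\bar\tau=0$,
$$\tfrac16Q_1=\overline{w^2(r(s)-ar_1)+a\omega^2}+A-1\ge\bar E,$$
where
$$E=G+a\omega^2+w^2\rho+(1-w^2)r_1\tau.$$

**Part 2 (Nearest neighbors).** We show that $E\ge\hat\delta^2/6$ for every dart, so that $Q_1\ge D$. We repeatedly use the following inequality, obtained by minimizing over $w$ when $c_1+c_2>0$:
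$$c_1\omega^2+c_2w^2\ge\frac{c_1c_2}{c_1+c_2}=c_2-\frac{c_2^2}{c_1+c_2}.\tag{9}$$

*Case 1: $\delta\ge1/4$.* By $\rho\ge-r_1$ and (9),
$$E\ge G-r_1-\frac{ar_1^2}{1-r_1}\ge G-0.15-0.02\tau.$$
Bounding $G$ by its value at $s=5/4$ gives $E\ge0.26\tau^2+(K/4-0.02)\tau+0.1\ge0.02$.

*Case 2: $0\le\delta\le1/4$.* Put $\psi=-\rho\in[0,r_1]$. By (S.1), $\psi\le(1-e^{-7.8\delta})/7.8\le\delta/(1+3.9\delta)$. In this range of $\delta$ it follows that
$$\delta-\psi\ge2.46\,\frac{\delta^2}s,\qquad \delta-\frac\psi{1-\psi}\ge2.1\,\frac{\delta^2}s.\tag{10}$$

(a) Let $\tau\ge0$. Apply (9) with $c_1=a$ and $c_2=-\psi-r_1\tau$, whose sum is at least $1-\psi$. This gives
$$E\ge G-\psi-\frac{(\psi+r_1\tau)^2}{1-\psi}\ge G-\frac\psi{1-\psi}-0.3\delta\tau-0.02\tau^2\ge\delta-\frac\psi{1-\psi},$$
which suffices by (10).

(b) Let $\tau\le0$ and $w\ge1$. Replacing $r_1$ by $\psi$ does not increase $E$. By (9), $a\le1$, (7) and (10),
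$$E\ge G+\psi\tau+a(\omega^2-\psi w^2)\ge G-\frac\psi{1-\psi}\ge(2.1-1.76)\frac{\delta^2}s\ge0.27\delta^2.$$

(c) Let $\tau\le0$ and $w\le1$. Write
$$E=w^2(G-\psi)+(1-w^2)(G+r_1\tau)+a\omega^2.$$
Since $G\ge H\ge r_1\tau^2$, we have $G+r_1\tau\ge r_1a\tau$. The last two terms of $E$ therefore sum to at least
$$a(\omega^2-2r_1|\omega\tau|)\ge-r_1^2\tau^2\ge-0.031w^2s\tau^2.$$
Now (7) and (10) give $E\ge w^2(2.46-2.06)\delta^2/s\ge0.18\delta^2$.

*Case 3: $\delta\le0$.* Put $\xi=1/s-1$, $\xi_0=\min\{\xi,1/4\}\ge|\hat\delta|$, and $\rho_0=\xi_0+2\xi_0^2$. Note that $\delta-\delta^2/s=-\xi$. Condition (S.2) says $d\rho/d\xi\ge\min\{1+4\xi,2\}$, so $\rho\ge\rho_0+2(\xi-\xi_0)$. Since $2w^2\ge1$,
$$\rho-\xi\ge2\xi\xi_0,\qquad w^2\rho\ge w^2\rho_0+\xi-\xi_0.\tag{11}$$

(a) Let $w\ge1$. If $\tau\le0$, then $E\ge\delta+\rho\ge2\xi_0^2$. If $\tau\ge0$, then (9) and $s\ge1/4$ give
$$a\omega^2+(1-w^2)r_1\tau\ge-r_1^2\tau^2\ge-0.068s\tau^2.$$
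By (7) with the constant $0.365$, $E\ge\rho-\xi-0.24\delta^2/s$. As $\delta^2/s=\xi|\delta|\le3\xi\xi_0$, (11) gives $E\ge\xi_0^2$.

(b) Let $w\le1$ and $\tau\ge0$. By (5), $G\ge-\xi$. Hence, by (11) and (9),
$$E\ge\omega^2+w^2\rho_0-\xi_0\ge\frac{\rho_0}{1+\rho_0}-\xi_0=\frac{\xi_0^2(1-2\xi_0)}{1+\rho_0}\ge\frac{\xi_0^2}3.$$

(c) Let $w\le1$ and $\tau\le0$. First,
$$H+(1-w^2)r_1\tau\ge-a\omega^2/2.$$
For $a\le1/2$ this holds because $H\ge0.104|\tau|$ and $(1-w^2)r_1\le0.057$. For $a\ge1/2$ it holds because $0.209\tau^2-0.26|\omega\tau|\ge-0.081\omega^2$.

Next, $F(a)\le a$ by convexity, so
$$E\ge a\big(\tfrac12\omega^2+w^2\rho-|\delta|\big)+(1-a)w^2\rho.$$
We have $|\delta|=\xi/(1+\xi)\le\xi_0/(1+\xi_0)+\xi-\xi_0$. By (11) and (9), the bracket is at least
$$\frac{\rho_0}{1+2\rho_0}-\frac{\xi_0}{1+\xi_0}=\frac{\xi_0^2(1-2\xi_0)}{(1+2\rho_0)(1+\xi_0)}\ge\frac{\xi_0^2}5.$$
Also $w^2\rho\ge\xi_0^2$. Thus $E\ge\xi_0^2/5$, which completes the proof that $Q_1\ge D$.

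**Part 3 (Distant neighbors).** It remains to show that $Q_2\ge-D$.

*Counting defects.* Call an edge *good* if $|\delta|<1/8$. Call a triangle or a vertex *good* if all its edges are good, and *bad* otherwise. The fraction of bad vertices is at most $6\cdot64D=384D$.

The angles of a good triangle have cosines in $[5/14,11/18]$, so they lie strictly between $2\pi/7$ and $2\pi/5$. A vertex surrounded by good triangles therefore has degree six.

Let $k\ge3$ run over the squared lengths in $\Lambda$, with multiplicities $m_k$. Call $x\in X$ *$k$-regular* if every triangle meeting the open disk $\Omega$ of radius $1.1\sqrt k$ about $x$ is good. Let $q_k$ be the fraction of points that are not $k$-regular.

If $x$ is not $k$-regular, consider a point nearest to $x$ in the union of the closed bad triangles. It is either a vertex of a bad triangle or lies on a good edge of one. In both cases it is within distance $1.1$ of a bad vertex. So there is a bad vertex within $R=1.1(\sqrt k+1)$ of $x$. Points of $X$ are at least $1/2$ apart, so a disk of radius $R$ contains at most $(4R+1)^2\le57k$ of them. Consequently
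$$q_k\le57\cdot384\,kD.\tag{12}$$

*Stretching.* Let $\sigma$ map a triangle $T$ of $\Lambda$ affinely onto a Delaunay triangle, preserving orientation. Let a unit vector $e$ make angles $\vartheta_1,\vartheta_2,\vartheta_3$ with the sides of $T$. The squared length of its image is
$$1+\sum_jc_j\delta_j,\qquad c_j=\tfrac13(1+2\cos2\vartheta_j),$$
where $\delta_j$ belongs to the image of side $j$. Indeed, both expressions are quadratic forms in $e$, and they agree in the three side directions.

We have $\sum c_j=\sum c_j^2=1$. Also $\sum|c_j|\le5/3$, since at most one $c_j$ is negative and $c_j\ge-1/3$. Put $h(\sigma)=\sum c_j\hat\delta_j$. For fixed $T$ and $j$, the maps $\sigma$ correspond bijectively to darts through the image of the directed side $j$. Hence, averaging over all $\sigma$,
$$|h|\le\tfrac5{24},\qquad \operatorname{mean}(h)=\overline{\hat\delta},\qquad \operatorname{mean}(h^2)\le3D.\tag{13}$$

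*Unfolding.* Let $x$ be $k$-regular and $d$ a dart leaving $x$. All vertices in $\Omega$ have degree six. So near each point of $\Omega$ there is an orientation-preserving local homeomorphism sending triangles affinely to triangles of $\Lambda$, unique up to a symmetry of $\Lambda$. Since $\Omega$ is simply connected, these maps glue to a local homeomorphism $\pi_d:\Omega\to\mathbb R^2$ sending $d$ to a fixed dart at the origin.

Local inverses of $\pi_d$ stretch lengths by at most $\sqrt{29/24}<1.1$. Thus for $v\in\Lambda$ with $\|v\|^2\le k$, the segment $[0,v]$ lifts to a path in $\Omega$ from $x$ to a vertex $y(v)$. Since $\pi_d(y(v))=v$, these vertices are distinct. The unit vectors give exactly the Delaunay neighbors of $x$, and the constructions for different $k$ agree.

Let $\|v\|^2=k$ and $e=v/\sqrt k$. For $t\in[0,1]$, fix a triangle $T$ of $\Lambda$ containing $tv$. The local inverse at time $t$ of the lift determines an affine map $\sigma_{d,v,t}$ of $T$ onto a good triangle. By Cauchy–Schwarz along the path,
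$$\|y(v)-x\|^2\le k\Big(1+\int_0^1h(\sigma_{d,v,t})\,dt\Big).$$
The right side is at least $19k/24>1$.

Let $L_k(x)$ be the average of this integral over the $m_k$ vectors $v$ and the six darts $d$. Put $L_k(x)=0$ if $x$ is not $k$-regular. Let $U'_x$ be the contribution to $U_x^r$ from the non-neighbors of $x$. Since $r$ is nonnegative, decreasing, and convex on $[1,\infty)$,
$$U'_x\ge\sum_km_k\big[r(k)\mathbf 1(x\text{ is }k\text{-regular})-kW(k)L_k(x)\big].\tag{14}$$

For fixed $v$ and $t$, the map $d\mapsto\sigma_{d,v,t}$ is injective, because lifting the segment backwards recovers $d$. It commutes with the periods, so its image misses a fraction $q_k$ of all maps $\sigma$. By (13) and Jensen's inequality,
$$\langle L_k\rangle\le\overline{\hat\delta}+\tfrac5{24}q_k,\qquad\langle L_k^2\rangle\le3D.$$
Moreover, $|(w^2-1)L_k|\le2.2|\omega L_k|\le\omega^2+1.21L_k^2$. Together with (8), this gives
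$$\langle\omega^2\rangle+A-1-\langle w^2L_k\rangle\ge-220D-\tfrac5{24}q_k.$$

*Summation.* By (14), $w^2\le1.44$, (S.1) and (12),
$$Q_2\ge-\sum_km_k\Big[kW(k)\big(220D+\tfrac5{24}q_k\big)+1.44\,r(k)q_k\Big]\ge-7100D\sum_km_kk^{-12}.$$
The last sum is at most $3^{-10}\sum_{k\ge3}m_kk^{-2}<2\cdot3^{-10}$. Hence $Q_2\ge-D/4$, and $Q(r)\ge0$. ∎

### B. Proof of Lemma 3

Let $z=\epsilon s^{-\beta}$ and $u=\log(1+z)$. Then $-u'=\beta z/(s(1+z))$. So $u$ is convex, and $s|u'|\le1/6$ for $s\ge1$. Also $z\le1$ for $s\ge s_0$. Put $h_0(s)=8(1-s)+2\log s$.

**Part 1 ($\beta\ge14$).** Take $r=u$. Then
$$-(\log W)'=\frac1s\Big(1+\frac\beta{1+z}\Big).$$
For $s\ge1$ this is at least $14.8/s$. Condition (S.1) follows, since $14.8\log s\ge7.8(s-1)$ on $[1,3]$. On $[s_0,1]$ it is at least $8$, so $\log(s^2W)\ge h_0$ there.

**Part 2 ($2<\beta<14$).** We first show that
$$C(\beta):=2\beta(6\beta-1)\Gamma(\beta+1)\,8^{-\beta}>1.\tag{15}$$
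At $\beta=2,\dots,7$, the values of $C$ exceed $1.37,\ 1.19,\ 1.07,\ 1.06,\ 1.15,\ 1.37$, and they increase along the later integers. Also $(\log C)''\le1/\beta-1/\beta^2\le1/4$. Between consecutive integers we therefore have $\log C\ge\log1.06-1/32>0$.

For $t>0$ let
$$j(t)=\frac{\epsilon t^{\beta-1}}{\Gamma(\beta)},\qquad M_n(t)=\frac{\epsilon^nt^{n\beta}}{\Gamma(n\beta+1)}.$$
Then $j*M_n=M_{n+1}$, and the Laplace transforms are $\mathcal Lj=z$ and $\mathcal LM_1=z/s$. For $0<t'<t$,
$$\frac{j(t-t')}{M_1(t)}=\frac1{t'}\cdot\beta\frac{t'}t\Big(1-\frac{t'}t\Big)^{\beta-1}\le\frac{(1-1/\beta)^{\beta-1}}{t'}\le\frac1{2t'}.$$
With (15), this gives
$$j*(M_1\mathbf 1_{[0,8]})\le M_1\int_0^8\frac{M_1(t')}{2t'}\,dt'\le\frac{M_1}{C(\beta)}<M_1.\tag{16}$$
In particular $M_2\le M_1$ on $[0,8]$. Repeated convolution with $j$ gives $M_{n+1}\le M_n$ there. Hence
$$M=\mathbf 1_{[0,8]}\sum_{n\ge1}(-1)^{n-1}M_n$$
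satisfies $0\le M\le M_1$. Define
$$g(s)=\beta\int_0^8\frac{M(t)}t\,e^{-ts}\,dt,\qquad r=u-g,\qquad N=M_1-M-j*M.$$
Since $0\le g\le z$ and $s|g'|\le\beta z$, the function $g$ is a potential as in Lemma 1.

The function $N$ vanishes on $[0,8]$ by telescoping, and it is positive on $(8,\infty)$ by (16). Furthermore,
$$-r'=\frac{\beta}{1+z}\Big(\frac zs-(1+z)\mathcal LM\Big)=\beta e^{-u}\int_8^\infty N(t)e^{-ts}\,dt.$$
Thus $r'<0$ and $(\log W)'\le-8+|u'|$.

For $s\ge1$ this bound is below $-7.8$. Condition (S.1) follows, since $7.8(s-1)\ge14\log s$ for $s\ge3$. For $s\le1$, integration gives
$$\log(s^2W(s))\ge h_1(s):=h_0(s)-u(s)+u(1).$$

**Part 3 (Condition (S.2)).** Both $h_0$ and $h_1$ are concave and vanish at $1$. We have $h_0(4/5)>1.153$ and $h_0(1/4)>3$.

For $\beta<14$, since $(1.25^\beta-1)/\beta$ increases with $\beta$,
$$e^{u(4/5)-u(1)}\le1+\frac{1.25^\beta-1}{6\beta}\le1+\frac{1.25^{14}-1}{84}<1.26.$$
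Hence $h_1(4/5)>0.92$. Also $(6\beta-1)^{-1/\beta}\le0.73$ on $[2,14]$, so $1/4\le s_0\le0.73$. Therefore
$$h_1(s_0)\ge\min\{h_0(1/4),h_0(0.73)\}-\log2>0.83>\log2.$$

In both ranges of $\beta$, concavity now gives $s^2W(s)\ge2$ for $s_0\le s\le4/5$. For $\max\{s_0,4/5\}\le s\le1$ it gives
$$s^2W(s)\ge e^{4.6(1-s)}\ge1+4(1-s)+5(1-s)^2\ge4/s-3.$$
This proves (S.2). ∎
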